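# Generic stabilisers and rational invariants of seaweed Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari proved that a seaweed subalgebra of a simple Lie algebra is stable if and only if it is quasi-reductive. We show that the obstructions to these two properties are the same subspace of the generic stabiliser, and we read off its dimension from the Dynkin diagram. We extend the equivalence to a large class of Kac–Moody algebras and show that it fails in five affine series. We also prove that the field of coadjoint invariants of every seaweed in a reductive Lie algebra is rational. This is the remaining half of Panyushev's conjecture.

## 1. Introduction

The field $\Bbbk$ is algebraically closed of characteristic $0$. Let $Q$ be a connected algebraic group with Lie algebra $\mathfrak q$, and let $\mathfrak q(f)$ be the stabiliser of $f\in\mathfrak q^*$. The algebra $\mathfrak q$ is *stable* if the $\mathfrak q(f)$ are conjugate for all $f$ in a dense open set. It is *quasi-reductive* if some $f$ has reductive stabiliser in the adjoint group. For generic $f$ the algebra $\mathfrak q(f)$ is abelian [DV], so it is the direct sum of its semisimple part $\mathfrak q(f)_s$ and its nilpotent part $\mathfrak q(f)_n$.

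Let $\mathfrak g$ be a reductive Lie algebra or a Kac–Moody algebra, with Cartan subalgebra $\mathfrak h$ and linearly independent simple roots $\Pi\subset\mathfrak h^*$. For subsets $S,T\subset\Pi$ of finite type, the associated *seaweed* is the finite-dimensional algebraic Lie algebra
$$\mathfrak q=\mathfrak q_{S,T}=\mathfrak n_T^-\oplus\mathfrak h\oplus\mathfrak n_S^+ .$$
For reductive $\mathfrak g$ these are, up to conjugacy, all the biparabolic subalgebras. The parabolic ones have $S=\Pi$.

### Known results

For simple $\mathfrak g$, Panyushev [P1, Conjecture 5.6] conjectured that

1. the field $\Bbbk(\mathfrak q^*)^Q$ is rational;
2. $\mathfrak q$ is stable if and only if it is quasi-reductive.

He proved both statements in types A and C. Ammari proved (2) for parabolic subalgebras of $\mathfrak{so}(n)$ in [A1]. He completed the proof of (2) in [A2], case by case and with computer calculations in the exceptional types.

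Quasi-reductive parabolic subalgebras were classified in [DKT, BM], and [DKT] computes $\dim\mathfrak q(f)_n$ for parabolic subalgebras of $\mathfrak{so}(n)$. Reduction procedures for classical seaweeds are given in [P1, PY].

Statement (1) is Dixmier's fourth problem for seaweeds. It is known when the Poisson semi-centre is polynomial, which is not always the case, and when there is an affine slice; see [O, TY2]. To my knowledge it has remained open in general. For affine seaweeds, there is an index formula [J], and stability has been studied for some examples of type A [Y].

### New results

Let $w_S$ be the longest element of the Weyl group of $S$, and let $i_S=-w_S$, an involution of $S$. Define
$$J=\text{the largest subset of }S\cap T\text{ stable under both }i_S\text{ and }i_T .$$
Define the set $N(S)\subset S$ of *negative nodes* component by component, in Bourbaki's numbering:

| $A_n,\ C_n$ | $B_n\ (n\ge3)$ | $D_n\ (n\ge 4)$ | $G_2,\ E_6$ | $F_4$ | $E_7$ | $E_8$ |
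|---|---|---|---|---|---|---|
| none | even $j\le n-1$ | even $j\le n-2$ | $2$ | $1$ | $1,4,6$ | $1,4,6,8$ |

Let $\nu(S,T)$ be the number of connected components of $J$ of type A whose extremal nodes all lie in $N(S)$ or all lie in $N(T)$.

**Theorem 1.** *Let $\mathfrak g$ be reductive and $\mathfrak q=\mathfrak q_{S,T}$. For generic $f\in\mathfrak q^*$,*
$$[\mathfrak q,\mathfrak q(f)]\cap\mathfrak q(f)=\mathfrak q(f)_n, \tag{$*$}$$
*and this space has dimension $\nu(S,T)$. In particular, $\mathfrak q$ is stable $\iff$ $\mathfrak q$ is quasi-reductive $\iff$ $\nu(S,T)=0$.*

For example, in $E_6$ with $S=\Pi$ and $T=\{1,2,3,4,6\}$, we get $J=\{1,2,6\}$ and $\nu=1$.

**Theorem 2.** *For every seaweed in a reductive Lie algebra, $\Bbbk(\mathfrak q^*)^Q$ is a purely transcendental extension of $\Bbbk$.*

Call a Dynkin diagram *elementary* if it is either a simply laced tree with at most one branch node, that node having valency $3$, or a path with exactly one multiple edge. All connected diagrams of finite type are elementary.

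**Theorem 3.** *Let $\mathfrak g$ be a Kac–Moody algebra.*

*(a) Suppose its diagram is elementary, or has no subdiagram of type $B_3$, $D_4$ or $G_2$. Then $(*)$ holds for every $\mathfrak q_{S,T}$, so stability and quasi-reductivity are equivalent. This covers $A_n^{(1)}$, $C_n^{(1)}$, $E_{6,7,8}^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $E_6^{(2)}$, $D_4^{(3)}$ and all $E_n$.*

*(b) In each of the other affine series $B_n^{(1)}$, $D_n^{(1)}$, $A_{2n-1}^{(2)}$, $A_{2n}^{(2)}$, $D_{n+1}^{(2)}$, and for every $n\ge10$, there is a stable seaweed that is not quasi-reductive.*

Thus the validity of the equivalence is decided for all but finitely many affine diagrams. The proofs use neither [A1, A2] nor a computer.

The method is to replace $\mathfrak q^*$ by a product of two homogeneous spaces of $L\ltimes\mathfrak l^*$, where $L$ is a Levi subgroup. We shrink $L$ until its set of simple roots is $J$, and then compute the two isotropy algebras from an $\mathfrak{sl}_2$-triple. The shrinking is modelled on Bédard's algorithm and on the theory of Lagrangian subalgebras of $\mathfrak g\oplus\mathfrak g$ (see [EL]). Orbits of the two involutions already appear in [J]. The negative nodes are those on which Panyushev's cascade element [P2] takes the value $-1$.

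## 2. Preliminaries

We write $(y\cdot f)(y')=-f([y,y'])$ for the coadjoint action.

By [TY1], $\mathfrak q$ is stable if and only if $[\mathfrak q,\mathfrak q(f)]\cap\mathfrak q(f)=0$ for generic $f$. By [DKT], it is quasi-reductive if and only if $\mathfrak q(f)_n$ is central for generic $f$. The centre of a seaweed lies in $\mathfrak h$, so for a seaweed the latter condition means $\mathfrak q(f)_n=0$.

Part (b) of the next lemma extends an argument given for index one in [Y].

**Lemma 1.** *Let $\mathfrak q$ be a seaweed.*

*(a) For generic $f$, $[\mathfrak q,\mathfrak q(f)]\cap\mathfrak q(f)\subset\mathfrak q(f)_n$.*

*(b) If $f(\mathfrak q(f)_n)=0$ for generic $f$, then $(*)$ holds.*

*(c) If $\dim\mathfrak q(f)_n=1$ and $f(\mathfrak q(f)_n)\ne0$ for generic $f$, then $\mathfrak q$ is stable and not quasi-reductive.*

*Proof.* (a) The trace form of a faithful representation of $Q$ is nondegenerate on $\mathfrak q(f)_s$. Since $\mathfrak q(f)$ is abelian, both $\mathfrak q(f)_n$ and $[\mathfrak q,\mathfrak q(f)]$ are orthogonal to $\mathfrak q(f)_s$.

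(b) Let $\Omega$ be a dense open set of regular forms satisfying the hypothesis, and let $f\in\Omega$. The annihilator $F$ of $[\mathfrak q,\mathfrak q(f)]$ contains $f$. For $f'\in F\cap\Omega$ we have $\mathfrak q(f')\supset\mathfrak q(f)$, hence equality, so $f'(\mathfrak q(f)_n)=0$. As $F\cap\Omega$ is dense in $F$, we get $\mathfrak q(f)_n\subset[\mathfrak q,\mathfrak q(f)]$.

(c) This follows from (a), because $f$ vanishes on $[\mathfrak q,\mathfrak q(f)]$. ∎

### The cascade

Choose a torus $H$ with Lie algebra $\mathfrak h$ for which the simple roots and coroots are characters and cocharacters. Let $G_S$ be the connected reductive group with maximal torus $H$ and root system $\Delta_S$. Fix a nondegenerate invariant form $(\,,)$ on its Lie algebra $\mathfrak g_S$.

Kostant's cascade $\mathcal B(S)$ consists of the highest roots of the components of $S$, together with the cascade of the set of simple roots orthogonal to these. We use the following standard facts [K].

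* The cascade roots are strongly orthogonal, and $w_S=\prod_{\beta\in\mathcal B(S)}s_\beta$.
* Their supports, called *cascade supports*, are connected and $i_S$-stable. If $C$ is a cascade support, every cascade root outside $\Delta_C$ is strongly orthogonal to $\Delta_C$.
* The form $(\sum_\beta e_{-\beta},\,\cdot\,)$ lies in the open orbit of the Borel subgroup on $(\mathfrak n_S^+)^*$.

Write $[a,b]=\{a,\dots,b\}$. The cascade supports are as follows.

* $A_n$: all $[j,n+1-j]$. These are all the connected $i_S$-stable subsets.
* $C_n$: all $[j,n]$.
* $B_n$: $[j,n]$ and $\{j\}$ for odd $j$.
* $D_n$: $[j,n]$ and $\{j\}$ for odd $j\le n-2$, and also $\{n-1\},\{n\}$ if $n$ is even.
* $G_2$: $[1,2],\{1\}$.
* $F_4$: $[1,4],[2,4],[2,3],\{2\}$.
* $E_6$: $[1,6],\{1,3,4,5,6\},[3,5],\{4\}$.
* $E_7$: $[1,7],[2,7],[2,5],\{2\},\{3\},\{5\},\{7\}$.
* $E_8$: $[1,8]$ and those of $E_7$.

A node is negative exactly when the smallest cascade support containing it is not of type A or C. Here $B_2=C_2$ and $D_3=A_3$. Negative nodes are fixed by $i_S$.

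**Convention.** All constructions for $T$ are made with the opposite Borel subgroup, that is, with $-T$ as the set of simple roots.

## 3. Reduction to $J$

### Marked actions

A *marked action* is an action of an algebraic group $A$ on an irreducible variety $Y$, together with an equivariant family of linear forms $\chi_y$ on the Lie algebras of the stabilisers. We mark $(Q,\mathfrak q^*)$ by $\chi_f=f|_{\mathfrak q(f)}$.

Two marked actions are *equivalent* if they are linked by a chain of the following operations:

* replacing $Y$ by a dense invariant open subset;
* replacing $(A,Y)$ by $(A/N,Y/N)$, where $N$ is normal and acts freely with geometric quotient;
* replacing $(A,Y)$ by $(A',Y')$, where $Y'$ is the fibre over the base point of an equivariant map $Y\to A/A'$ and is irreducible.

Each operation identifies the fields of invariants, the generic orbits, and their stabilisers as algebraic groups. The markings are required to correspond.

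### The spaces $X(S,I)$

For $I\subset S$, let $P=L\ltimes U\subset G_S$ be the standard parabolic subgroup whose Levi factor has simple roots $I$. Write $y\mapsto\bar y$ for the projection $\mathfrak p\to\mathfrak l$. Put $D=L\ltimes\mathfrak l^*$. Its Lie algebra $\mathfrak d$ carries the invariant form $\varphi(y')+\varphi'(y)$.

The group $P\ltimes\mathfrak l^*$ acts on $\mathfrak p^*$, with $\mathfrak l^*\subset\mathfrak p^*$ acting by translations. Let $f_0\in\mathfrak p^*$ be the cascade form. By Kostant's theorem, $\mathfrak p\cdot(f_0|_{\mathfrak u})=\mathfrak u^*$. Hence the orbit $O$ of $f_0$ is open. By transposition, $y\mapsto y\cdot f_0$ is injective on $\mathfrak u$, so $U$ acts freely on $O$. Set
$$X(S,I)=O/U=D/\Lambda ,$$
where $\Lambda$ is the stabiliser of the class $x_0$ of $f_0$.

At the class $x$ of $f\in O$, the isotropy algebra is
$$\lambda_x=\{(\bar y,\varphi): y\in\mathfrak p,\ \varphi\in\mathfrak l^*,\ y\cdot f+\varphi=0\}.$$
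It has dimension $\dim\mathfrak l$. It is isotropic because $\varphi(\bar y')=f([y,y'])$, so it is Lagrangian. The element $y$ is determined by $(\bar y,\varphi)$, and we define $\chi_x(\bar y,\varphi)=f(y)$. This family of forms is $L$-equivariant. For $\eta\in\mathfrak l^*$ and $(y,\varphi)\in\lambda_{x+\eta}$,
$$\chi_{x+\eta}(y,\varphi)=\chi_x(y,\varphi+y\cdot\eta)+\eta(y). \tag{1}$$
In particular, the family is determined by its value at one point.

For $I\subset S\cap T$, let $\mathcal X(I)$ be the diagonal action of $D$ on $X(S,I)\times X(T,I)$, marked by $\chi=\chi^S-\chi^T$. This marking is equivariant by (1).

**Proposition 2.** *The marked actions $(Q,\mathfrak q^*)$ and $\mathcal X(J)$ are equivalent.*

We need two lemmas. For $I'\subset I$, let $R=L'\ltimes V$ be the corresponding standard parabolic subgroup of $L$. Put
$$\hat R=R\ltimes\mathfrak v^\perp,\qquad \hat V=V\ltimes\mathfrak r^\perp,\qquad D'=L'\ltimes\mathfrak l'^*=\hat R/\hat V .$$
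Define $\hat R^-$ and $\hat V^-$ in the same way from the opposite parabolic subgroup.

**Lemma 3.** *The orbit $\hat Rx_0$ is open in $X(S,I)$. The group $\hat V$ acts freely on it with quotient $X(S,I')$, compatibly with $\chi$. Moreover $\Lambda=(\Lambda\cap\hat R)\Lambda^\circ$, and $\Lambda/\Lambda^\circ$ is abelian.*

*Proof.* Let $P'=L'\ltimes U'$ and $O'\subset\mathfrak p'^*$ correspond to $I'$. The restriction map $\mathfrak p^*\to\mathfrak p'^*$ has kernel $\mathfrak r^\perp$. So the preimage of $O'$ is the orbit of $f_0$ under $P'\ltimes\mathfrak v^\perp$, and it is open in $O$. The group $U'\ltimes\mathfrak r^\perp$ acts freely on this preimage with quotient $O'/U'$. Dividing first by $U$ gives the first two assertions. Both forms $\chi$ are given by $f(y)$ with $y\in\mathfrak p'$.

For $g\in\Lambda$, the double cosets $\hat Rg\Lambda^\circ=\hat R\Lambda^\circ g$ are open in the connected group $D$. They therefore coincide, which gives $\Lambda=(\Lambda\cap\hat R)\Lambda^\circ$.

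Finally take $I'=\emptyset$. Then $\hat R$ is connected and solvable. Its closed subgroups have abelian component groups, because unipotent groups are connected. ∎

**Lemma 4.** *Let $I'=I\cap i_S(I)$. Then $\hat V^-\subset\Lambda\subset\hat R^-$, and $\hat R^-/\Lambda\cong X(S,I')$ as a $D'$-variety. On $\hat R^-/\Lambda$, the forms $\chi$ are pulled back from those of $X(S,I')$.*

*Proof.* Let $a$ be the element of the span of the coroots of $S$ on which the roots of $S$ take the value $1$ on $I\setminus I'$, the value $-1$ on $i_S(I)\setminus I'$, and $0$ elsewhere. Then $w_Sa=a$, so every cascade root vanishes on $a$. Thus $a$ generates a torus $A\subset\Lambda$. The centraliser of $A$ in $D$ is $D'$. The sums of the positive and of the negative weight spaces in $\mathfrak d$ are $\mathfrak d_{>0}=\operatorname{Lie}\hat V$ and $\mathfrak d_{<0}=\operatorname{Lie}\hat V^-$.

The algebra $\lambda=\lambda_{x_0}$ is $A$-stable, and it meets $\mathfrak d_{>0}$ trivially by Lemma 3. So $\lambda\subset\mathfrak d_{\le0}$. Being Lagrangian, it contains $\mathfrak d_{<0}$.

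The group $\Lambda\cap\hat R$ contains $A$ and embeds in $\hat R/\hat V$, where $A$ is central. So it centralises $A$ and equals $\Lambda\cap D'$. By Lemma 3, it is the stabiliser $\Lambda'$ of the base point of $X(S,I')$, and
$$\Lambda=\Lambda'\Lambda^\circ=\Lambda'\ltimes\hat V^- .$$

The form $\chi_{x_0}$ is $A$-invariant, so it vanishes on $\mathfrak d_{<0}$. On $\operatorname{Lie}\Lambda'$ it agrees with the form of $X(S,I')$, by Lemma 3. Equivariance and (1) extend this to all of $\hat R^-/\Lambda$. ∎

*Proof of Proposition 2.* Start with $I=S\cap T$, and let $P_S=L\ltimes U_S$ and $P_T=L\ltimes U_T$ be the two parabolic subgroups. Their nilradicals commute in $\mathfrak g$, since no root has coefficients of both signs. So we may take $Q=L\ltimes(U_S\times U_T)$.

Let $Q\ltimes\mathfrak l^*$ act on $\mathfrak p_S^*\times\mathfrak p_T^*$, with marking $f_1(y_1)-f_2(y_2)$. The quotient by $\mathfrak l^*$ is $(Q,\mathfrak q^*)$, via $(f_1,f_2)\mapsto f_1-f_2$. The quotient of the open set $O_S\times O_T$ by $U_S\times U_T$ is $\mathcal X(I)$.

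Now take any $I\subset S\cap T$ and put $I'=I\cap i_S(I)$. By Lemma 4, $\mathcal X(I)$ is equivalent to the action of $\hat R^-$ on $X(S,I')\times X(T,I)$. The parabolic subgroup $R^-$ is standard for the Borel subgroup used for $T$. So Lemma 3 allows us to shrink the second factor and divide by $\hat V^-$. The result is $\mathcal X(I')$.

The same holds with $S$ and $T$ exchanged. Alternating the two steps, starting from $S\cap T$, we arrive at $J$. ∎

## 4. The isotropy algebra for $I=J$

From now on $I=J$. For $C\subset J$, let $\mathfrak l_C$ be the semisimple subalgebra with simple roots $C$.

Let $\mathcal B'=\mathcal B(S)\setminus\Delta_J$. With suitably normalised root vectors we have an $\mathfrak{sl}_2$-triple (zero if $\mathcal B'$ is empty)
$$e_+=\sum_{\beta\in\mathcal B'}e_\beta,\qquad z=\sum_{\beta\in\mathcal B'}\beta^\vee,\qquad e_-=\sum_{\beta\in\mathcal B'}e_{-\beta}.$$
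Let $n\in G_S$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It represents $w_S$ modulo the Weyl group of $J$. As $J$ is $i_S$-stable, $n$ normalises $\mathfrak l$ and sends $\mathfrak p$ to its opposite.

Let $\sigma=\operatorname{Ad}n|_{\mathfrak l}$, and let $\mathfrak l=\bigoplus\mathfrak l_k$ be the grading by the eigenvalues of $\operatorname{ad}z$. Then $\sigma\mathfrak l_k=\mathfrak l_{-k}$, and $\sigma^2=(-1)^k$ on $\mathfrak l_k$. For each component $C$ of $J$ we have $\sigma\mathfrak l_C=\mathfrak l_{i_SC}$.

The form $(e_-,\cdot)$ differs from $f_0$ by an element of $\mathfrak l^*$. Let $x_S\in X(S,J)$ be its class, and let $\lambda$ be the isotropy algebra of $x_S$.

**Proposition 5.** *Put $\mathfrak m=\mathfrak l_0^\sigma\oplus\mathfrak l_{>0}$. For $y,y'\in\mathfrak m$ with components $y_1,y_1'$ in $\mathfrak l_1$, put $\omega(y,y')=2(\sigma y_1,y_1')$. Then*
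$$\lambda=\{(y,\varphi):y\in\mathfrak m,\ \varphi|_{\mathfrak m}=\omega(y,\cdot)\},\qquad \chi_{x_S}(y,\varphi)=-\tfrac12\varphi(z).$$
*The form $\omega$ is alternating, and it is nondegenerate on $\mathfrak l_1$.*

*Proof.* Identify $\mathfrak l^*$ with $\mathfrak l$. Put $a_\varepsilon=(\exp(\varepsilon\operatorname{ad}e_-)-1)/\varepsilon$, which is polynomial in $\varepsilon$, and
$$\lambda_\varepsilon=\{(\bar y,\overline{a_\varepsilon y}):y\in\mathfrak p,\ a_\varepsilon y\in\mathfrak p\}.$$
Then $\lambda_0=\lambda$. The map $a_0:\mathfrak p\to\mathfrak g_S/\mathfrak p=\mathfrak u^*$ is onto, so the kernels of the maps $a_\varepsilon:\mathfrak p\to\mathfrak g_S/\mathfrak p$ form a vector bundle near $\varepsilon=0$. The kernel at $0$ embeds in $\mathfrak d$. Hence $\lambda=\lim_{\varepsilon\to0}\lambda_\varepsilon$ in the Grassmannian.

For $\varepsilon\neq0$, a calculation in $SL_2$ gives
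$$\exp(\varepsilon e_-)=\exp(e_+/\varepsilon)\;n\,\varepsilon^{z}\;\exp(e_+/\varepsilon).$$
We have $e_+\in\mathfrak u$ and $\mathfrak p\cap\operatorname{Ad}(n)^{-1}\mathfrak p=\mathfrak l$. Therefore $\lambda_\varepsilon$ is the image of the map
$$\mathfrak l\to\mathfrak d,\qquad Y\mapsto\bigl(Y,\ (\sigma\varepsilon^{\operatorname{ad}z}Y-Y)/\varepsilon\bigr).$$
We obtain the following limits.

* $Y=y\in\mathfrak l_0^\sigma$ gives $(y,0)$.
* $Y=\varepsilon y$, with $y\in\mathfrak l_0^{-\sigma}$ or $y\in\mathfrak l_k$ and $k>0$, gives a nonzero multiple of $(0,y)$.
* $Y=y+\varepsilon^k\sigma^{-1}y$, with $y\in\mathfrak l_k$ and $k>0$, has second coordinate $\varepsilon^{k-1}(\sigma-\sigma^{-1})y$. It gives $(y,2\sigma y)$ if $k=1$, and $(y,0)$ if $k\ge2$.

These vectors span the stated space, which has dimension $\dim\mathfrak l$ and so equals $\lambda$. The form $\omega$ is alternating because $\lambda$ is isotropic. It is nondegenerate on $\mathfrak l_1$ because $\mathfrak l_1$ and $\mathfrak l_{-1}$ are dual. The formula for $\chi$ follows from $(z,[e_-,y])=-2(e_-,y)$. ∎

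**Lemma 6.** *Let $\alpha$ belong to a component $C$ of $J$. If $\alpha\in N(S)$ and $C$ has type A, then $\alpha(z)=d-2$, where $d$ is the number of neighbours of $\alpha$ in $C$. In all other cases $\alpha(z)=0$.*

*Proof.* Let $S'$ be the smallest cascade support containing $\alpha$. Only cascade roots in $\Delta_{S'}$ pair nontrivially with $\alpha$. If $S'\subset J$, then $\alpha(z)=0$. This agrees with the statement, since for negative $\alpha$ the set $C\supset S'$ is not of type A. So assume $S'\not\subset J$.

Suppose $S'$ has type A or C. Then $\alpha$ pairs nontrivially with exactly two cascade coroots. Their supports are $S'$ and $S'\setminus\{\alpha,i_S\alpha\}$, and the pairings are $1$ and $-1$. Neither support lies in $J$, so $\alpha(z)=0$.

Otherwise $\alpha$ is negative. The highest root of $S'$ contributes $1$. The remaining nonzero pairings contribute $-1$ for each of the following three supports, counted with repetition:

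| type | $\alpha$ | supports |
|---|---|---|
| $B_n$; $D_n$ with $j<n-2$ | $j$ | $\{j-1\},\{j+1\},[j+1,n]$ |
| $D_n$ | $n-2$ | $\{n-3\},\{n-1\},\{n\}$ |
| $G_2$ | $2$ | $\{1\},\{1\},\{1\}$ |
| $F_4$ | $1$ | $\{2\},[2,3],[2,4]$ |
| $E_6$ | $2$ | $\{4\},[3,5],\{1,3,4,5,6\}$ |
| $E_7,E_8$ | $1$ | $\{3\},[2,5],[2,7]$ |
| $E_7,E_8$ | $4$ | $\{2\},\{3\},\{5\}$ |
| $E_7,E_8$ | $6$ | $\{5\},\{7\},[2,5]$ |
| $E_8$ | $8$ | $\{7\},[2,7],[1,7]$ |

So $\alpha(z)=c-2$, where $c$ is the number of these supports contained in $C$. The table shows that $c=d$ if $C$ has type A, and that $c\ge2$ otherwise. Finally, $c=3$ would force $S'\subset C$. ∎

The algebra $\lambda$ is the direct sum of a part belonging to the centre of $\mathfrak l$ and one part for each $i_S$-orbit of components of $J$. The corresponding summands of $\mathfrak m$ are as follows.

**Corollary 7.** *Let $C$ be a component of $J$.*

*(a) If $i_SC\ne C$, then the roots of $C\cup i_SC$ vanish on $z$, and the summand is the graph of $\sigma:\mathfrak l_C\to\mathfrak l_{i_SC}$.*

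*(b) If $C$ is a cascade support, then its roots vanish on $z$, and the summand is $\mathfrak l_C$.*

*(c) If $i_SC=C$, the summand is $\mathfrak m_C=\mathfrak k\oplus\mathfrak n_1\oplus\mathfrak n_2$, where $\mathfrak k=\mathfrak l_C\cap\mathfrak l_0^\sigma$ is reductive and $\mathfrak n_k=\mathfrak l_C\cap\mathfrak l_k$. We have $\mathfrak n_1^{\mathfrak k}=0$, and $\mathfrak n_2$ is central in $\mathfrak m_C$. The space $\mathfrak n_2$ is a line if $C$ has type A and all its extremal nodes are in $N(S)$. Otherwise $\mathfrak n_2=0$.*

*Proof.* Part (a), the vanishing of $\mathfrak l_k$ for $k>2$, and the value of $\dim\mathfrak n_2$ follow from Lemma 6. In case (b), the $\mathfrak{sl}_2$-triple centralises $\mathfrak l_C$.

Let $0\neq v\in\mathfrak n_2$. Then $\mathfrak k$ acts on $v$ and on $\sigma v$ by the same character. Since $(v,\sigma v)\ne0$, this character is zero.

If $\mathfrak n_1^{\mathfrak k}\neq0$, some root $\gamma$ of $\mathfrak n_1$ vanishes on $(\mathfrak h\cap\mathfrak l_C)^\sigma$. Then $\sigma\gamma=-\gamma$, so $\omega(e_\gamma,e_\gamma)\ne0$. This is impossible, as $\omega$ is alternating. ∎

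From now on we add a subscript $S$ or $T$ to $z,\sigma,\lambda,\mathfrak m,\omega$.

## 5. Clusters

A *cluster* is an orbit of the group $\langle i_S,i_T\rangle$ on the set of components of $J$. An *end* of a cluster is a pair $(C,S)$ with $i_SC=C$, or a pair $(C,T)$ with $i_TC=C$, where $C$ is a member of the cluster. An end is *trivial* if $C$ is a cascade support of $S$, respectively of $T$.

A cluster is either a cycle with no ends, or a chain $C_1,\dots,C_r$ with two ends, one at $C_1$ and one at $C_r$. Consecutive members are exchanged alternately by the two involutions.

The *core* of an elementary diagram is its branch node together with the three neighbours, or the two nodes of its multiple edge. Type A has no core.

**Lemma 8.** *In an elementary diagram, a cluster with no trivial end consists of a single component, which contains the core.*

*Proof.* Let $o$ be the branch node, or a node of the multiple edge, or any node in type A. A component of $S$ that is not of type A contains the core. In that case $i_S$ preserves the core and fixes $o$. The same holds for $T$.

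Let $\mathcal C$ be a cluster with no trivial end. Contract each of its members $C$ to a vertex $[C]$. In the resulting tree there is a unique $1$-chain $c$ with coefficients in $\mathbb Z/2$ such that
$$\partial c=\sum_{C\in\mathcal C}([C]+[o]).$$

For a component $S'$ of $S$, let $b(S')$ be the part of this sum indexed by the members $C\subset S'$. If $S'$ has type A, then $i_S$ fixes none of these members, since that would give a trivial end. Their number is then even, and the terms $[o]$ cancel. So in every case $b(S')$ is an $i_S$-invariant $0$-chain of even degree in the image of $S'$. It bounds a unique $1$-chain in that subtree, and this chain is $i_S$-invariant by uniqueness.

Summing over $S'$, we see that the edges of $c$ lie in $S$ and are permuted by $i_S$. The same holds for $T$. Hence their endpoints in $\Pi$ lie in $J$. But an edge leaving a component of $J$ cannot have both endpoints in $J$. So no edge of $c$ is incident with any $[C]$, and every $[C]$ has coefficient $0$ in $\partial c$.

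This forces $\mathcal C=\{C\}$ and $o\in C$. Both $(C,S)$ and $(C,T)$ are then nontrivial ends, so the components of $S$ and $T$ containing $C$ are not of type A. The core is stable under both involutions, and therefore lies in $C$. ∎

**Lemma 9.** *If $\mathfrak g$ is reductive, a cluster with no trivial end is a single component $C$ of type $D_4$. In $\mathfrak l_C$, the summands of $\mathfrak m_S$ and $\mathfrak m_T$ have sum $\mathfrak l_C$ and intersection of type $G_2$.*

*Proof.* We may assume that $\Pi$ is connected. By Lemma 8 the cluster is $\{C\}$, where $C$ contains the core. Let $S_0$ and $T_0$ be the components of $S$ and $T$ containing $C$. If one of them is contained in the other and is stable under its involution, then it equals $C$ and gives a trivial end. This settles types B, C, D and G.

In $F_4$ only the pair $(B_3,C_3)$ remains. There $C=[2,3]$, which is a cascade support of $C_3$.

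In type E, write $D_l=[2,l+1]$ and $E_k=[1,k]$. Up to order, the remaining pairs are
$$(E_7,D_7),\qquad (E_5,E_6),\qquad (E_k,D_l)\ \text{ with } k\in\{5,6\},\ l\in\{5,6,7\}.$$
In the first case $C=D_6$, a cascade support of $E_7$. In the others $C=D_4$, which is a cascade support of $D_6$. So only pairs not involving $D_6$ are left. The involutions of $E_5$, of $E_6$, and of $D_5$ or $D_7$ induce on $C$ the transpositions $(2\,5)$, $(3\,5)$ and $(2\,3)$ respectively.

By Lemma 6, $\sigma_S$ and $\sigma_T$ are involutions of $\mathfrak l_C=\mathfrak{so}_8$, and they lie in two different nontrivial outer classes. The fixed algebra of an outer involution is $\mathfrak{so}_7$ or $\mathfrak{so}_5\oplus\mathfrak{so}_3$. Each of ours contains the $\mathfrak{so}_6$ of a cascade support of type $A_3$, so it is $\mathfrak{so}_7$.

The two fixed algebras are thus the stabilisers of non-isotropic vectors in two different $8$-dimensional simple modules. Their intersection is the stabiliser in $\mathfrak{so}_7$ of a non-isotropic spinor, which is $G_2$. Their sum has dimension $21+21-14=28$. ∎

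## 6. Generic stabilisers

Write $\mathfrak l=\mathfrak c\oplus\bigoplus_{\mathcal C}\mathfrak l_{\mathcal C}$, where $\mathfrak c$ is the centre and $\mathcal C$ runs over the clusters. Up to isogeny, $D$ is the corresponding product, and both $\lambda_S$ and $\lambda_T$ split accordingly. So the isotropy algebra
$$\mathfrak a=\lambda_S\cap\operatorname{Ad}(g)\lambda_T$$
of a generic point $(x_S,gx_T)$ of $\mathcal X(J)$ is a direct sum. Its summands, and the restriction of $\chi$ to them, can be computed separately. When we treat one summand, all symbols refer to that summand. We write $M_S,M_T\subset L$ for the images of the stabilisers of $x_S,x_T$.

### 6.1 The centre

This summand of $\mathfrak a$ is
$$(\mathfrak c^{w_S}\cap\mathfrak c^{w_T})\oplus\{\mu\in\mathfrak c^*:w_S\mu=w_T\mu=-\mu\}.$$
View such a $\mu$ as an element of $\mathfrak h^*$ vanishing on the coroots of $J$. It lies in the span of $S$ with $i_S$-invariant coefficients, and in the span of $T$ with $i_T$-invariant coefficients. So it lies in the span of $J$, and hence is zero. This summand is therefore toral, and $\mathfrak c\subset\mathfrak m_S+\mathfrak m_T$.

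### 6.2 Clusters whose roots vanish on $z_S$ and $z_T$

Here $\mathfrak m_S$ and $\mathfrak m_T$ are reductive, and $\lambda_S=\mathfrak m_S\oplus\mathfrak m_S^\perp$, $\lambda_T=\mathfrak m_T\oplus\mathfrak m_T^\perp$. Both forms $\chi$ vanish at the base points.

Consider $(x_S,gx_T+\eta)$ with $g\in L$ and $\eta\in\mathfrak l^*$ generic. Generic double cosets of two reductive subgroups of a reductive group are closed [L]. So $\mathfrak s=\mathfrak m_S\cap\operatorname{Ad}(g)\mathfrak m_T$ is the Lie algebra of a reductive group.

If $(y,\varphi)\in\mathfrak a$, then $y\in\mathfrak s$ and $y\cdot\eta$ vanishes on $\mathfrak s$. Since $\eta|_{\mathfrak s}$ is generic, $y$ is semisimple. By (1), $\chi(y,\varphi)=-\eta(y)$. A nilpotent element of $\mathfrak a$ has $y=0$, so **$\chi$ vanishes on $\mathfrak a_n$**.

### 6.3 The transversal case

Suppose that $\mathfrak m_S+\mathfrak m_T=\mathfrak l$, either for one summand or for the whole algebra. Put
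$$M_*=M_S\cap M_T,\qquad \mathfrak m_*=\operatorname{Lie}M_*,\qquad \omega=(\omega_S-\omega_T)|_{\mathfrak m_*}.$$
The $L$-orbit of the base point of $L/M_S\times L/M_T$ is open. The fibre of $\mathcal X(J)$ over this point consists of the pairs $(x_S+\eta_1,x_T+\eta_2)$. The group $\mathfrak l^*$ acts freely on this fibre, with quotient map $(\eta_2-\eta_1)|_{\mathfrak m_*}$.

So the action is equivalent to an affine action of $M_*$ on $\mathfrak m_*^*$, whose linear part is coadjoint. By Proposition 5, the value at $\eta$ of the vector field of $y\in\mathfrak m_*$ is
$$B_\eta(y,\cdot),\qquad\text{where } B_\eta(y,y')=\omega(y,y')-\eta([y,y']). \tag{2}$$

### 6.4 Clusters with a trivial end

Let the cluster be $C_1,\dots,C_r$, with a trivial end at $C_1$. By symmetry, assume that the other end is $(C,S)$ with $C=C_r$. On this summand $z_T=0$ and $z_S\in\mathfrak l_C$.

By Corollary 7, $\mathfrak m_S$ and $\mathfrak m_T$ are direct sums of the following pieces, assigned to them alternately: $\mathfrak l_{C_1}$, the graphs of isomorphisms $\mathfrak l_{C_j}\to\mathfrak l_{C_{j+1}}$, and finally $\mathfrak m_C\subset\mathfrak m_S$. Write $\mathfrak m_S=\mathfrak m'\oplus\mathfrak m_C$ with $\mathfrak m'\subset\bigoplus_{j<r}\mathfrak l_{C_j}$. Induction along the chain gives
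$$\mathfrak m'+\mathfrak m_T=\mathfrak l_{\mathcal C}. \tag{3}$$
So §6.3 applies. Projection to $\mathfrak l_C$ identifies $\mathfrak m_*$ with $\mathfrak m_C=\mathfrak k\oplus\mathfrak n_1\oplus\mathfrak n_2$, and $\omega$ with $\omega_S$.

Put $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$, $N=\exp\mathfrak n$ and
$$\Sigma=\{\eta\in\mathfrak m_*^*:\eta|_{\mathfrak n_1}=0\}.$$
By (2), $\exp\mathfrak n_2$ acts trivially, and $\tau=\eta|_{\mathfrak n_2}$ is $N$-invariant. On the fibre of $\mathfrak n^*\to\mathfrak n_2^*$ over $\tau$, the group $N/\exp\mathfrak n_2$ acts by translations, given by the form $\omega-\tau([\,,])$ on $\mathfrak n_1$. This form is nondegenerate for $\tau=0$, hence for generic $\tau$. Therefore
$$(N/\exp\mathfrak n_2)\times\Sigma\longrightarrow\mathfrak m_*^*\quad\text{is birational.} \tag{4}$$

For generic $\eta\in\Sigma$, the kernel of $B_\eta$ is the sum of a Cartan subalgebra of $\mathfrak k$ and $\mathfrak n_2$. Hence **$\mathfrak a_n\cong\mathfrak n_2$**.

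We now compute $\chi$ on $\mathfrak a_n$. Extend $\eta$ to a form on $\mathfrak l_{\mathcal C}$ that vanishes on $\mathfrak l_{C_j}$ for $j<r$, and work at the point $(x_S,x_T+\eta)$. Let $(y,\varphi)\in\mathfrak a_n$. Then the component $y_C$ lies in $\mathfrak n_2$, and
$$\varphi|_{\mathfrak m_S}=0,\qquad(\varphi+y\cdot\eta)|_{\mathfrak m_T}=0 .$$
By (3), write $z_S=z'+z''$ with $z'\in\mathfrak m'$ and $z''\in\mathfrak m_T$. The component of $z''$ in $\mathfrak l_C$ is $z_S$. So
$$\varphi(z_S)=\varphi(z'')=\eta([y,z''])=\eta([y_C,z_S])=-2\eta(y).$$
By Proposition 5 and (1), $\chi(y,\varphi)=-\tfrac12\varphi(z_S)-\eta(y)=0$. Again **$\chi$ vanishes on $\mathfrak a_n$**.

### 6.5 Proof of Theorems 1 and 3(a)

If the diagram has no subdiagram $B_3$, $D_4$ or $G_2$, there are no negative nodes. By Lemma 6, §6.2 applies to every cluster.

If the components of the diagram are elementary, Lemma 8 shows that each cluster either has a trivial end or is a single component not of type A. In the first case §6.4 applies. In the second case §6.2 applies, by Lemma 6.

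Together with §6.1, this shows that $\chi(\mathfrak a_n)=0$ in both situations. Proposition 2 and Lemma 1(b) give $(*)$. The criteria recalled in §2 then give the equivalence of stability and quasi-reductivity.

Now let $\mathfrak g$ be reductive. For a cluster as in Lemma 9, §6.3 applies with $\omega=0$ and $\mathfrak m_*$ of type $G_2$. Such a cluster contributes nothing to $\mathfrak a_n$. Every other cluster has a trivial end and contributes the space $\mathfrak n_2$ of its other end. A component counted by $\nu(S,T)$ always gives a nontrivial end. So Corollary 7(c) yields $\dim\mathfrak a_n=\nu(S,T)$. ∎

## 7. Proof of Theorem 2

We now work with the whole group $L$, without passing to an isogenous product, because component groups matter.

By §6.1, (3) and Lemma 9, we have $\mathfrak m_S+\mathfrak m_T=\mathfrak l$. Proposition 2 and §6.3 give
$$\Bbbk(\mathfrak q^*)^Q\cong\Bbbk(\mathfrak m_*^*)^{M_*}$$
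for the affine action (2). Summing over the clusters, we obtain
$$\mathfrak m_*=\mathfrak k\oplus\mathfrak n_1\oplus\mathfrak n_2,\qquad \mathfrak k=(\mathfrak c\cap\mathfrak m_*)\oplus\bigoplus_{\mathcal C}\mathfrak k_{\mathcal C},$$
where $\mathfrak k_{\mathcal C}$ has type $G_2$ for the clusters of Lemma 9. The unipotent radical of $M_*$ is $N=\exp\mathfrak n$, with $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$. Choose a Levi decomposition $M_*=K\ltimes N$ with $\operatorname{Lie}K=\mathfrak k$. The reductive group $K$ may be disconnected. It preserves $\mathfrak n_1=[\mathfrak k,\mathfrak n]$ and $\mathfrak n_2=\mathfrak n^{\mathfrak k}$.

**Removing $N$.** The affine action descends to $\mathfrak n^*$. Since $\omega(\mathfrak k,\cdot)=0$, the group $K^\circ$ acts linearly. Its fixed locus in $\mathfrak n^*$ is the annihilator of $\mathfrak n_1$. The preimage of this locus in $\mathfrak m_*^*$ is $\Sigma=\{\eta:\eta|_{\mathfrak n_1}=0\}$, which is therefore $K$-stable. By (4),
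$$\Bbbk(\mathfrak m_*^*)^{M_*}=\Bbbk(\Sigma)^K .$$
An affine action of a reductive group has a fixed point. So $\Sigma$ is isomorphic to the linear $K$-module $\mathfrak k^*\oplus\mathfrak n_2^*$.

**Removing $K^\circ$.** By Chevalley's theorem, $\Bbbk(\Sigma)^{K^\circ}$ is the fraction field of the graded polynomial algebra
$$\mathcal R=\operatorname{Sym}(\mathfrak c\cap\mathfrak m_*)\otimes\operatorname{Sym}(\mathfrak n_2)\otimes\bigotimes_{\mathcal C}\operatorname{Sym}(\mathfrak k_{\mathcal C})^{\mathfrak k_{\mathcal C}} .$$

**Removing $K/K^\circ$.** Since $K$ lies in the connected group $L$, it preserves every simple ideal of $\mathfrak l$, and hence every tensor factor of $\mathcal R$. It acts on each factor through an abelian group, for the following reasons.

* It acts trivially on $\mathfrak c$.
* The space $\mathfrak n_2$ is a sum of $K$-stable lines, at most one for each cluster.
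* If $\mathfrak k_{\mathcal C}$ comes from Lemma 9, the action on its invariants is trivial, as $G_2$ has no outer automorphism.
* In the situation of §6.4, projection identifies $\mathfrak k_{\mathcal C}$ equivariantly with the reductive quotient of $\mathfrak m_C=\mathfrak m_S\cap\mathfrak l_C$. The whole group $M_S\supset K$ acts on this quotient, and $M_S^\circ$ acts by inner automorphisms. So the action on the invariants factors through $M_S/M_S^\circ$, which is abelian by Lemma 3.

Thus $K$ acts on $\mathcal R$ through a finite abelian group of graded automorphisms. Choose a graded $K$-stable complement to $\mathcal R_+^2$ in $\mathcal R_+$, and a basis $F_1,\dots,F_m$ of it consisting of homogeneous eigenvectors. Then $\mathcal R=\Bbbk[F_1,\dots,F_m]$, and the $F_i$ are algebraically independent.

The field $\Bbbk(\Sigma)^K$ is generated by the invariant Laurent monomials in the $F_i$. These form a free abelian group of rank $m$, and a basis of this group is a set of algebraically independent generators of the field. ∎

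## 8. Proof of Theorem 3(b)

Number the nodes $0,\dots,n$, with $1,\dots,n-1$ forming a simply laced path. Node $0$ is attached either to $2$ by a simple edge or to $1$ by a double edge. In each of the five series we can choose the orientation so that $[7,n]$ has type B or D. Its rank is at least $4$. The set $[0,3]$ has type $B_4$, $C_4$ or $D_4$. Take
$$S=[0,3]\cup[5,8],\qquad T=[2,5]\cup[7,n].$$

The involution $i_S$ fixes $[0,3]$ pointwise and reverses $[5,8]$. The involution $i_T$ reverses $[2,5]$ and fixes $7$ and $8$. Hence $J=\{2,5,8\}$, and there is a single cluster, with $\mathfrak l_{\mathcal C}\cong\mathfrak{sl}_2^{\,3}$. No cascade root of $S$ or $T$ lies in $\Delta_J$, so $\sigma_S$ and $\sigma_T$ act on $\mathfrak h$ as $w_S$ and $w_T$.

By Lemma 6, and remembering that $T$ uses the opposite Borel subgroup,
$$\alpha_8(z_T)=2,\qquad \alpha_2(z_S)=\begin{cases}-2&\text{if }[0,3]\text{ has type }B_4\text{ or }D_4,\\ 0&\text{if it has type }C_4.\end{cases}$$
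All other values of the roots of $J$ on $z_S$ and $z_T$ are zero. Inside $\mathfrak l_{\mathcal C}$, Proposition 5 gives
$$\mathfrak m_S=\ell\oplus\operatorname{graph}(\mathfrak l_{\{5\}}\to\mathfrak l_{\{8\}}),\qquad \mathfrak m_T=\operatorname{graph}(\mathfrak l_{\{2\}}\to\mathfrak l_{\{5\}})\oplus\mathfrak g_{\alpha_8}.$$
Here $\ell\subset\mathfrak l_{\{2\}}$ is $\mathfrak g_{-\alpha_2}$ or a toral line. Both isomorphisms exchange positive and negative root spaces.

Let $t\in H$. An element of $\mathfrak m_S\cap\operatorname{Ad}(t)\mathfrak m_T$ has its three components successively in $\mathfrak g_{\alpha_8}$, $\mathfrak g_{-\alpha_5}$ and $\mathfrak g_{\alpha_2}\cap\ell=0$. As the components determine one another, the intersection is zero. So $\mathfrak m_S+\operatorname{Ad}(t)\mathfrak m_T$ is a hyperplane in $\mathfrak l_{\mathcal C}$.

Let $\mu=\alpha_2+\alpha_5+\alpha_8$, extended by zero on the root spaces. It is $H$-invariant, and $\sigma_S\mu=\sigma_T\mu=-\mu$. Hence the hyperplane is $\ker\mu$. It does not contain $\mathfrak h\cap\mathfrak l_{\mathcal C}$, so on this factor the product map $M_S\times H\times M_T\to L$ is dominant.

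A generic point is therefore conjugate to one of the form $(x_S,tx_T+\eta)$. Its isotropy algebra on this summand is the nilpotent line $\Bbbk\,(0,\mu)$. By Proposition 5 and (1),
$$\chi(0,\mu)=-\tfrac12\mu(z_S)+\tfrac12\mu(z_T)\in\{1,2\}.$$

The central summand is toral by §6.1. By Proposition 2, for generic $f$ the space $\mathfrak q(f)_n$ is a line on which $f$ does not vanish. Lemma 1(c) shows that $\mathfrak q_{S,T}$ is stable and not quasi-reductive. ∎

## References

[A1] K. Ammari, *Stabilité des sous-algèbres paraboliques de so(n)*, arXiv:1305.1518.

[A2] K. Ammari, *Stabilité des sous-algèbres biparaboliques des algèbres de Lie simples*, J. Lie Theory 32 (2022), 239–260; arXiv:1808.04019.

[BM] K. Baur, A. Moreau, *Quasi-reductive (bi)parabolic subalgebras in reductive Lie algebras*, Ann. Inst. Fourier 61 (2011); arXiv:0812.4275.

[DKT] M. Duflo, M. S. Khalgui, P. Torasso, *Algèbres de Lie quasi-réductives*, Transform. Groups 17 (2012), 417–470.

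[DV] M. Duflo, M. Vergne, *Une propriété de la représentation coadjointe d'une algèbre de Lie*, C. R. Acad. Sci. Paris 268 (1969).

[EL] S. Evens, J.-H. Lu, *On the variety of Lagrangian subalgebras, II*, arXiv:math/0409236.

[J] A. Joseph, *On semi-invariants and index for biparabolic (seaweed) algebras, I*, J. Algebra 305 (2006), 487–515.

[K] B. Kostant, *The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group*, Mosc. Math. J. 12 (2012).

[L] D. Luna, *Sur les orbites fermées des groupes algébriques réductifs*, Invent. Math. 16 (1972), 1–5.

[O] A. I. Ooms, *On Dixmier's fourth problem*, arXiv:1911.13234.

[P1] D. Panyushev, *An extension of Raïs' theorem and seaweed subalgebras of simple Lie algebras*, Ann. Inst. Fourier 55 (2005); arXiv:math/0409055.

[P2] D. Panyushev, *Combinatorial and geometric constructions associated with the Kostant cascade*, arXiv:2205.09994.

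[PY] D. Panyushev, O. Yakimova, *On seaweed subalgebras and meander graphs in type D*, arXiv:1702.07879.

[TY1] P. Tauvel, R. W. T. Yu, *Indice et formes linéaires stables dans les algèbres de Lie*, J. Algebra 273 (2004).

[TY2] P. Tauvel, R. W. T. Yu, *Affine slice for the coadjoint action of a class of biparabolic subalgebras of a semisimple Lie algebra*, arXiv:1105.1592.

[Y] O. Yakimova, *Contact Lie algebras, generic stabilisers, and affine seaweeds*, arXiv:2412.06585.
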